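\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,dsfont,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Ph}{\widehat P}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
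\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Lebesgue Spectrum for Local Modular Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a local quantum field theory in its vacuum or in a factorial thermal equilibrium state, restricted to a double cone. We prove that for almost every radius the modular Hamiltonian has a simple eigenvalue zero and otherwise purely absolutely continuous spectrum of Lebesgue type. In particular, the modular flow is mixing. For Euclidean invariant states in two or more space dimensions the multiplicity is infinite, so that the modular operator is the same in all models up to unitary equivalence. The proof uses a positive commutator on the direct integral over the radius, applied to two copies of the theory. It needs no conformal symmetry, scaling limit, nuclearity or smallness of a coupling.
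\end{abstract}

\section{Introduction}

An observer confined to a bounded region $O$ of spacetime sees the vacuum as a thermal state. More precisely, the restriction of the vacuum to the local algebra $\A(O)$ is a KMS state for a canonical dynamics, the \textit{modular flow}
\[
\sigma_s(A)=\Delta^{\ii s}A\Delta^{-\ii s},\qquad A\in\A(O),
\]
which has been proposed as the intrinsic time of the region \cite{CR}. Its Liouvillian is the modular Hamiltonian $-\log\Delta$. As for any thermal system, one asks whether this dynamics \textit{returns to equilibrium}. The answer is encoded in the spectral type of $\log\Delta$. Eigenvalues produce persistent oscillations, while absolutely continuous spectrum forces correlations to decay. The place of modular flows in the ergodic hierarchy has recently received much attention, see \cite{FLMO,Ge}.

The question is well understood when the flow is geometric. This is the case for wedges, by the theorem of \textsc{Bisognano} and \textsc{Wichmann} \cite{BW}, and for double cones in conformal theories \cite{HL,BGL}. There the commutation relations with lightlike translations, which \textsc{Borchers} \cite{Bo92} derived from positivity of the energy, yield Lebesgue spectrum. Wedges in thermal states were studied in \cite{BY}.

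For double cones in massive theories no such description is available, cf.\ the reviews \cite{Bo00,Re}. Relations between translations and local modular groups were investigated in \cite{Bo90}. \textsc{Fredenhagen} \cite{Fr} showed, assuming a nontrivial scaling limit, that the local algebras are of type III$_1$, see also \cite{BDF}. This determines the spectrum of $\Delta$ as a set, but it says nothing about the spectral type: a factor of type III$_1$ may carry states whose modular operator has pure point spectrum. More detailed results concern free fields. The one-particle modular operator of the massive field was analyzed by \textsc{Figliolini} and \textsc{Guido} \cite{FG} and studied numerically in \cite{BCM}. Very recently \textsc{Arias} and \textsc{Fondevila} \cite{AF} found its generalized eigenfunctions for an interval in one space dimension and outlined a proof of their completeness. To our knowledge, the spectral type for a bounded region has not been determined in any interacting massive model.

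In this paper we determine it, for almost every size of the region, from locality, the Reeh--Schlieder property and the equilibrium condition alone. The result holds at zero and at positive temperature, in every dimension, and for regions of any shape. For convex cones, and for convex regions in scale invariant theories, there is no exceptional set.

We use the method of positive commutators, which goes back to \textsc{Putnam} and \textsc{Kato} \cite{Ka} and was adapted to Liouvillians by \textsc{Merkli} \cite{Me}. Letting the conjugate operator act on a parameter in order to obtain an averaged bound of \textsc{Wegner} type \cite{We} is an idea of \textsc{Howland} \cite{Ho}, see also \cite{KS}. In our case the parameter is the radius, and positivity comes from combining translations in the radius with translations in time. An averaged bound cannot exclude singular spectrum at individual values of the parameter. We get past this by applying it to two copies of the system. This step is close in spirit to complete passivity \cite{PW} and to the $L^2$ method for absolute continuity of families of measures \cite{PS}.

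Section~\ref{sec:setting} contains the assumptions, the main result (Theorem~\ref{th:main}), its applications and an outline of the proof. In Section~\ref{sec:abstract} we state an abstract version for standard subspaces. The commutator is constructed in Section~\ref{sec:commutator} and used in Section~\ref{sec:singular} to exclude singular spectrum. Section~\ref{sec:layer} studies vectors concentrated at the boundary of the region, which show that no set of positive measure is missing from the spectrum. The proofs are completed in Section~\ref{sec:proofs}.

\section{Setting and the Main Result}\label{sec:setting}

We describe in turn the observables, the state and the regions. Inner products are antilinear in the first argument.

\subsection{The Observables}

Let $\HH$ be a separable Hilbert space with $\dim\HH>1$, let $\Omega\in\HH$ be a unit vector, and let $U(t)=e^{\ii tP}$ be a strongly continuous unitary group which fixes $\Omega$. To each open subset $O$ of Minkowski space $\R^{1+d}$, $d\geq1$, we associate a von Neumann algebra $\A(O)$ on $\HH$. With $e_0$ the unit vector in the time direction, we assume:
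\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} \textit{Isotony and locality:} $\A(O_1)\subseteq\A(O_2)$ if $O_1\subseteq O_2$, and the two algebras commute if $O_1$ and $O_2$ are spacelike separated.
\item\label{N2} \textit{Time evolution:} $U(t)\A(O)U(-t)=\A(O+te_0)$.
\item\label{N3} \textit{Reeh--Schlieder property:} $\Omega$ is cyclic for $\A(O)$ if $O\neq\emptyset$.
\end{enumerate}

\subsection{The State}

We assume that $\omega=\ip{\Omega,\cdot\,\Omega}$ is of one of the following two kinds.
\begin{enumerate}
\item[(V)] \textit{Vacuum:} $P\geq0$ and $\ker P=\C\Omega$.
\item[(T)] \textit{Thermal phase:} $\MM:=\A(\R^{1+d})$ is a factor, $\Omega$ is separating for $\MM$, and the modular operator of $(\MM,\Omega)$ is $e^{-\beta P}$ for some $\beta\in(0,\infty)$.
\end{enumerate}
In case (T) the operator $P$ is the usual Liouvillian, and we assume nothing about its kernel or its spectral type. For the validity of \ref{N3} in thermal states see \cite{Ja}.

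\subsection{The Regions}

For an open set $\Sigma\subseteq\R^d$ let
\[
O(\Sigma):=\{(t,x): x+y\in\Sigma\text{ for all }|y|\leq|t|\}
\]
be its domain of dependence. Let $I$ be an open interval and $(\Sigma_r)_{r\in I}$ a family of nonempty open sets, none of them dense in $\R^d$, such that
\begin{enumerate}[label=(R)]
\item\label{R} $x+y\in\Sigma_{r'}$ whenever $x\in\Sigma_r$ and $|y|\leq r'-r$.
\end{enumerate}
For example, $\Sigma_r$ may be the $r$-neighborhood of any nonempty bounded set. Balls of radius $r$ give the double cones. We put $O_r:=O(\Sigma_r)$. By \ref{R},
\begin{equation}\label{eq:geometry}
O_r+te_0\subseteq O_{r'}\qquad\text{if }r+|t|\leq r'.
\end{equation}
Since $\Sigma_r$ is not dense, some double cone is spacelike to $O_r$. Hence $\Omega$ is cyclic and separating for $\A(O_r)$. We denote the modular operator by $\Delta_r$ and the modular Hamiltonian by $k_r:=-\log\Delta_r$. Note that $k_r\Omega=0$.

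\subsection{Main Result}

We say that a self-adjoint operator $k$ has \textit{Lebesgue spectrum} if its spectral projection $\ind_X(k)$ vanishes precisely for the Borel sets $X\subseteq\R$ of Lebesgue measure zero. Such an operator is purely absolutely continuous and has spectrum $\R$. For the multiplicity we use one more condition.
\begin{enumerate}[label=(E)]
\item\label{E} We have $d\geq2$. The Euclidean group of the $(x_1,x_2)$-plane has a strongly continuous unitary representation on $\HH$ which fixes $\Omega$, commutes with $U$, and moves the algebras $\A(O)$ geometrically. The sets $\Sigma_r$ are bounded and invariant under the rotations of this plane.
\end{enumerate}

\begin{thm}\label{th:main}
Assume \ref{N1}--\ref{N3}, \ref{R}, and either \textup{(V)} or \textup{(T)}. Then the following holds for almost every $r\in I$.
\begin{enumerate}[label=(\alph*)]
\item The restriction of $k_r$ to $\Omega^\perp$ has Lebesgue spectrum.
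\item If \ref{E} holds, this restriction is unitarily equivalent to multiplication by $\lambda$ on $L^2(\R,\dd\lambda;\ell^2(\mathbb N))$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not show that the exceptional set is empty in general, so the theorem makes no assertion about one prescribed radius in a massive theory. Without \ref{E}, in particular for $d=1$, we do not determine the multiplicity.
\end{rem}

\subsection{Applications}

\begin{coro}[Return to equilibrium]\label{co:return}
Let $r$ be as in Theorem~\ref{th:main}(a). For every normal state $\varphi$ on $\A(O_r)$ and every $A\in\A(O_r)$,
\[
\lim_{s\to\pm\infty}\varphi(\Delta_r^{\ii s}A\Delta_r^{-\ii s})=\omega(A).
\]
\end{coro}
\begin{proof}
By the Riemann--Lebesgue lemma, $\Delta_r^{\ii s}$ converges weakly to the projection onto $\C\Omega$. For $C\in\A(O_r)'$ this gives
\[
\ip{C\Omega,\Delta_r^{\ii s}A\Delta_r^{-\ii s}C\Omega}=\ip{C^*C\Omega,\Delta_r^{\ii s}A\Omega}\to\nn{C\Omega}^2\omega(A).
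\]
As $\Omega$ is separating, the vectors $C\Omega$ are dense and every normal state is a vector state.
\end{proof}

Thus the modular flow is mixing. This entails, as is well known, that $\A(O_r)$ is a factor of type III$_1$, see for example \cite{FLMO}.

\begin{coro}[No exceptional set]\label{co:all}
Assume \ref{N1}--\ref{N3} and either \textup{(V)} or \textup{(T)}. The modular Hamiltonian of $\A(O(\Sigma))$ has Lebesgue spectrum on $\Omega^\perp$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item Spatial translations are implemented by unitaries fixing $\Omega$, and $\Sigma\neq\R^d$ is a nonempty open convex cone.
\item Dilations are implemented by unitaries fixing $\Omega$, and $\Sigma$ is a bounded open convex set containing the origin.
\end{enumerate}
\end{coro}
\begin{proof}
In case (a) choose $e$ such that the closed unit ball around $e$ lies in $\Sigma$, and put $\Sigma_r=\Sigma-re$. In case (b) choose $c>0$ such that the closed ball of radius $c$ around the origin lies in $\Sigma$, and put $\Sigma_r=(r/c)\Sigma$ for $r>0$. In both cases \ref{R} holds by convexity. All $k_r$ are equivalent by unitaries fixing $\Omega$, so what holds for almost every $r$ holds for every $r$.
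\end{proof}

\subsection{Outline of the Proof}

We treat the radius as a dynamical variable, with conjugate momentum $D=-\ii\partial_r$. By \eqref{eq:geometry}, the semigroups $e^{-\ii x(D\pm P)}$, $x\geq0$, preserve the space of vector-valued functions whose value at $r$ is localized in $O_r$. So does every bounded holomorphic function $T$ of their generators. We choose $T$ such that $\Im T$ has the sign of the energy. The equilibrium condition turns this into a positive commutator with $\tanh(k_r/2)$. The resulting virial inequality gives, for the spectral measures $\mu_r$ of $k_r$ in suitable vectors,
\[
\int\mu_r([-\delta,\delta])\,\dd r\leq C\delta .
\]

This concerns only the point $\lambda=0$. For two copies of the system, however, the spectral measure is a convolution. Suppose that $\mu_r$ were symmetric under $\lambda\mapsto-\lambda$. Then the bound for $\mu_r*\mu_r$ at zero would say that $\mu_r$ has a square integrable density for almost every $r$. The modular conjugation supplies enough of this symmetry to exclude singular spectrum.

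The $L^2$ bound is uniform under rescaling. We apply it to vectors supported in a layer of width $\eps$ at the boundary of $O_r$. As $\eps\to0$ their spectral measures converge to an explicit measure with positive density in $\lambda$. Uniform integrability then shows that the spectrum cannot avoid a set of positive measure.

\section{Abstract Formulation}\label{sec:abstract}

A closed real subspace $K$ of a complex Hilbert space $\HH$ is \textit{standard} if $K\cap\ii K=\{0\}$ and $K+\ii K$ is dense. The involution $\xi+\ii\eta\mapsto\xi-\ii\eta$ on $K+\ii K$ has the polar decomposition $J\Delta^{1/2}$, and we put $k=-\log\Delta$. We write $\mu_v$ for the spectral measure of $k$ in the vector $v$, and $\check\mu$ for the image of a measure $\mu$ under $\lambda\mapsto-\lambda$. We use the following facts, see \cite{Lo} and \cite[Chapter~1]{CLL}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $JkJ=-k$. If $h$ is a bounded Borel function with $h(-\lambda)=\overline{h(\lambda)}$, then $h(k)K\subseteq K$. For $\xi\in K$ we have $\check\mu_\xi=e^{-\lambda}\mu_\xi$.
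\item\label{S2} If $L\subseteq K$ is a closed real subspace, invariant under all $\Delta^{\ii s}$, and $L+\ii L$ is dense, then $L=K$.
\item\label{S3} If $\Pi$ is an orthogonal projection on $\HH$ with $\Pi K\subseteq K$, then $\Pi$ reduces $\Delta$, and $\Pi K$ is standard in $\Pi\HH$ with the restricted modular operator.
\item\label{S4} The closed real span $K\otimes K$ of the vectors $\xi\otimes\eta$, $\xi,\eta\in K$, is standard in $\HH\otimes\HH$, with modular operator $\Delta\otimes\Delta$.
\end{enumerate}

From here to the end of Section~\ref{sec:abstractproof}, $\HH\neq\{0\}$ is any separable Hilbert space, $U(t)=e^{\ii tP}$ is a strongly continuous unitary group, and $(K_r)_{r\in I}$ is a family of standard subspaces with modular data $\Delta_r$, $k_r$. The hypotheses are:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $U(t)K_r\subseteq K_{r'}$ whenever $r,r'\in I$ and $r+|t|\leq r'$.
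\item\label{A2} Either $P\geq0$, in which case we put $\beta=\infty$ and $N=\HH$; or all $K_r$ lie in a standard subspace $N$ with modular operator $e^{-\beta P}$, $0<\beta<\infty$.
\item\label{A3} $\bigcap_{t\in\R}U(t)K_r=\{0\}$ for every $r\in I$.
\end{enumerate}

\begin{thm}\label{th:abstract}
If \ref{A1}--\ref{A3} hold, then $k_r$ has Lebesgue spectrum for almost every $r\in I$.
\end{thm}

The assertion is local in $r$, so we take $I=(a,b)$ bounded. For $\beta=\infty$ we read $\tanh(\beta p/2)$ as $\sgn p$.

\section{The Commutator and the Virial Estimate}\label{sec:commutator}

In this section only \ref{A1} and \ref{A2} are used.

\subsection{Complexification}

We first write all the modular Hamiltonians as compressions of one bounded operator. This is the bounded operator form of modular theory, cf.\ \cite{RvD}.

Regard $N$ as a real Hilbert space with inner product $\Re\ip{\cdot,\cdot}$, and let $\h:=N\otimes_\R\C$ be its complexification. Vectors in $N\otimes1\cong N$, and operators preserving this subspace, are called \textit{real}. The group $U$ preserves $N$ and extends to a unitary group $e^{\ii t\Ph}$ on $\h$. Define
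\[
\iota\colon\h\to\HH,\quad\iota(\xi\otimes z)=z\xi,\qquad\qquad\Theta:=\iota^*\iota-1 .
\]
Then $\nn{\iota}\leq\sqrt2$, $\nn{\Theta}\leq1$, and $\iota F(\Ph)=F(P)\iota$ for bounded Borel functions $F$.

\begin{lemma}\label{le:theta}
\begin{enumerate}[label=(\alph*)]
\item Let $K\subseteq N$ be standard, with modular data $\Delta$, $k$, and let $E$ be the projection in $\h$ onto $K\otimes\C$. Then $W:=(\frac{1+\Delta}2)^{1/2}\iota$ is unitary from $E\h$ onto $\HH$, and
\[
E\Theta E=W^*\tanh(k/2)W\quad\text{on }E\h .
\]
\item $\Theta$ commutes with $\Ph$, and $\Theta=\tanh(\beta\Ph/2)$ on $(\ker\Ph)^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\iota E\h=K+\ii K=\Dom\Delta^{1/2}$. For $\zeta=\xi\otimes1+\eta\otimes\ii$ with $\xi,\eta\in K$,
\[
2\nn{\zeta}^2=\nn{\xi+\ii\eta}^2+\nn{\xi-\ii\eta}^2=\nn{\iota\zeta}^2+\nn{\Delta^{1/2}\iota\zeta}^2 .
\]
So $W$ is unitary. Moreover $\ip{\zeta,(1+\Theta)\zeta}=\nn{\iota\zeta}^2=\ip{W\zeta,2(1+\Delta)^{-1}W\zeta}$, and $2(1+\Delta)^{-1}-1=\tanh(k/2)$.

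(b) For $\beta<\infty$ apply (a) to $K=N$; then $W$ intertwines $\Ph$ and $P$. For $\beta=\infty$, the map $\xi\otimes z\mapsto2^{-1/2}(z\xi,\bar z\xi)$ is unitary from $\h$ onto $\HH\oplus\overline\HH$, where $\overline\HH$ is the conjugate space. It transforms $\Ph$ into $P\oplus(-P)$ and $\Theta$ into $1\oplus(-1)$.
\end{proof}

For $a\leq r<b$ let $E_r$ be the projection in $\h$ onto $(\bigcap_{\rho>r}K_\rho)\otimes\C$. Put $E_r=0$ for $r<a$ and $E_r=1$ for $r\geq b$. This family is increasing and right-continuous, and by \ref{A1}
\begin{equation}\label{eq:propagation}
e^{\ii t\Ph}\ran E_r\subseteq\ran E_{r+|t|}\qquad\text{for all }r,t\in\R .
\end{equation}
By separability, $\ran E_r=K_r\otimes\C$ for all $r\in I$ outside a countable set, which we ignore from now on. Lemma~\ref{le:theta}(a) gives $\iota E_r\iota^*=2(1+\Delta_r)^{-1}$. In particular, $k_r$ depends measurably on $r$.

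Let $\mu_{r,v}$ be the spectral measure of $k_r$ in $v\in\HH$. For $\Psi\in L^2(\R;\HH)$ we define a finite measure on $I\times\R$ by
\[
M_\Psi(\dd r,\dd\lambda):=\dd r\,\mu_{r,\Psi(r)}(\dd\lambda),
\]
and $\check M_\Psi$ denotes its reflection in $\lambda$. On $L^2(\R;\h)$ we use the operators
\[
D:=-\ii\partial_r,\qquad(\bE\zeta)(r):=E_r\zeta(r),\qquad\bB:=\bE\Theta\bE .
\]
Operators on $\h$ or $\HH$ act pointwise in $r$.

\subsection{The Conjugate Operator}

Fix $\Lambda>0$ and $p_0>0$. For $\kappa,p\in\R$ put $z_\pm:=\Lambda+\ii(\kappa\pm p)$ and, with the principal square root,
\[
f(\kappa,p):=\frac{\sqrt{z_+}-\sqrt{z_-}}{\sqrt{z_+}+\sqrt{z_-}},\qquad T:=f(D,\Ph).
\]
Let $\chi$ be the indicator function of $\{(\kappa,p):|\kappa|\leq\Lambda,\ |p|\geq p_0\}$.

\begin{lemma}\label{le:T}
We have $\nn{T}\leq1$ and $T\ran\bE\subseteq\ran\bE$. Furthermore,
\begin{equation}\label{eq:q}
\Theta\,\Im T\geq q\,\chi(D,\Ph),\qquad q:=q_0(p_0/\Lambda)\tanh(\beta p_0/2),
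\end{equation}
where $q_0$ is a strictly positive function on $(0,\infty)$ which does not depend on the system.
\end{lemma}
\begin{proof}
For arbitrary $z_\pm$ in the open right half-plane we have $\Re(\sqrt{z_+}\,\overline{\sqrt{z_-}})>0$. So the quotient defining $f$ is holomorphic in these two variables and bounded by one. In terms of $w_\pm=(z_\pm-\Lambda)/(z_\pm+\Lambda)$ it is a holomorphic function $F(w_+,w_-)$ on the bidisc with $|F|\leq1$.

Now insert $(D,\Ph)$ for $(\kappa,p)$. Since $(e^{-\ii xD}\zeta)(r)=\zeta(r-x)$, it follows from \eqref{eq:propagation} that the commuting normal contractions
\[
w_\pm=1-2\Lambda\int_0^\infty e^{-2\Lambda x}e^{-\ii xD}e^{\mp\ii x\Ph}\,\dd x
\]
preserve $\ran\bE$. For $0<\tau<1$ the operator $F(\tau w_+,\tau w_-)$ is a norm convergent power series in $w_\pm$, and it converges strongly to $T$ as $\tau\uparrow1$. Hence $T$ preserves $\ran\bE$.

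Next,
\[
\Im f(\kappa,p)=\frac{2|z_+z_-|^{1/2}}{|\sqrt{z_+}+\sqrt{z_-}|^2}\,\sin\frac{\arg z_+-\arg z_-}2 .
\]
This function is continuous, vanishes exactly for $p=0$, and has the sign of $p$. It depends only on $(\kappa/\Lambda,p/\Lambda)$, and it tends to $\pm1$ as $p\to\pm\infty$, uniformly in $|\kappa|\leq\Lambda$. Thus its modulus has a lower bound $q_0(p_0/\Lambda)>0$ where $\chi=1$. By Lemma~\ref{le:theta}(b), $\Theta\Im T=\tanh(\beta\Ph/2)\Im f(D,\Ph)$, and \eqref{eq:q} follows.
\end{proof}

Since $\Theta$ commutes with $T$ and $T\bE=\bE T\bE$, we obtain the positive commutator
\[
\frac1{2\ii}\big(\bB\,T\bE-\bE T^*\bB\big)=\bE\,\Theta\Im T\,\bE\geq q\,\bE\chi(D,\Ph)\bE .
\]
Taking expectations gives the virial inequality
\begin{equation}\label{eq:virial}
q\,\nn{\chi(D,\Ph)\zeta}^2\leq\Im\ip{\bB\zeta,T\zeta}\leq\nn{\bB\zeta}\,\nn{\zeta},\qquad\zeta\in\ran\bE .
\end{equation}
All operators in it are bounded.

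\subsection{The Averaged Estimate at Zero}

\begin{prop}\label{pr:wegner}
Let $\Psi\in L^2(\R;\HH)$ satisfy $\chi(D,P)\Psi=\Psi$. Then for $0<\delta\leq1$
\[
M_\Psi(I\times[-\delta,\delta])\leq2q^{-1}\delta\,\nn{\Psi}^2 .
\]
\end{prop}
\begin{proof}
For $r\in I$ put
\[
\xi(r):=\ind_{[-\delta,\delta]}(k_r)\Psi(r),\qquad\zeta(r):=E_r\iota^*\tfrac{1+\Delta_r}2\xi(r),
\]
and let both functions vanish outside $I$. We have to estimate $\nn{\xi}^2$. With $W_r$ as in Lemma~\ref{le:theta}, we have $\iota\zeta=\xi$ and $W_r\zeta(r)=(\frac{1+\Delta_r}2)^{1/2}\xi(r)$. Hence $\nn{\zeta}^2\leq2\nn{\xi}^2$ and $\nn{\bB\zeta}\leq\frac\delta2\nn{\zeta}$. By \eqref{eq:virial}, $\nn{\chi(D,\Ph)\zeta}^2\leq q^{-1}\delta\nn{\xi}^2$. Therefore
\[
\nn{\xi}^2=\ip{\Psi,\xi}=\ip{\Psi,\iota\chi(D,\Ph)\zeta}\leq(2q^{-1}\delta)^{1/2}\nn{\Psi}\,\nn{\xi}.\qedhere
\]
\end{proof}

\section{Absence of Singular Spectrum}\label{sec:singular}

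\subsection{Two Copies of the System}

We write $\mu\wedge\nu$ for the largest measure which is dominated by both $\mu$ and $\nu$.

\begin{prop}\label{pr:L2}
Assume \ref{A1} and \ref{A2}. Let $F,F'\subseteq\R$ be Borel sets with $|p+p'|\geq p_0$ for all $p\in F$, $p'\in F'$. Let $\Psi,\Phi\in L^2(\R;\HH)$ take values in $\ind_F(P)\HH$ and $\ind_{F'}(P)\HH$, respectively, and let their Fourier transforms be supported in $[-\Lambda/2,\Lambda/2]$. Then $M_\Psi\wedge\check M_\Phi$ has a Lebesgue density $g$ on $I\times\R$, and
\[
\iint g^2\,\dd r\,\dd\lambda\leq2q^{-1}\int_\R\nn{\Psi(r)}^2\nn{\Phi(r)}^2\,\dd r .
\]
\end{prop}
\begin{proof}
By \ref{S4}, the subspaces $K_r\otimes K_r$ and the group $U(t)\otimes U(t)$ satisfy \ref{A1} and \ref{A2} with the same $\beta$. The generator is $P_2=P\otimes1+1\otimes P$, and the modular Hamiltonians are $k_r\otimes1+1\otimes k_r$. The functions $\Psi$ and $\Phi$ are bounded, so $r\mapsto\Psi(r)\otimes\Phi(r)$ is square integrable. It is fixed by $\chi(D,P_2)$. Let $C$ denote the right-hand side of the asserted inequality. Proposition~\ref{pr:wegner} gives
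\begin{equation}\label{eq:convolution}
\int_I\big(\mu_{r,\Psi(r)}*\mu_{r,\Phi(r)}\big)([-\delta,\delta])\,\dd r\leq C\delta,\qquad0<\delta\leq1 .
\end{equation}
We have $M_\Psi\wedge\check M_\Phi=\dd r\,\nu_r(\dd\lambda)$ with $\nu_r=\mu_{r,\Psi(r)}\wedge\check\mu_{r,\Phi(r)}$. Put $g_\delta(r,\lambda):=\delta^{-1}\nu_r([\lambda-\delta,\lambda])$. Then
\begin{align*}
\int g_\delta(r,\lambda)^2\,\dd\lambda&\leq\delta^{-1}(\nu_r\otimes\nu_r)\{(\lambda,\lambda'):|\lambda-\lambda'|\leq\delta\}\\
&\leq\delta^{-1}\big(\mu_{r,\Psi(r)}*\mu_{r,\Phi(r)}\big)([-\delta,\delta]).
\end{align*}
By \eqref{eq:convolution}, $\nn{g_\delta}_2^2\leq C$. As $\delta\to0$, the measures $g_\delta\,\dd r\,\dd\lambda$ converge weakly to $M_\Psi\wedge\check M_\Phi$. So any weak $L^2$ limit point of the $g_\delta$ is the required density.
\end{proof}

\subsection{The Singular Subspace}

\begin{prop}\label{pr:ac}
Assume \ref{A1}--\ref{A3}. Then $k_r$ is purely absolutely continuous for almost every $r\in I$.
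\end{prop}
\begin{proof}
Let $\mathcal F$ be the countable set of compact intervals with rational endpoints. For $F\in\mathcal F$ choose a dense sequence $(v_{F,j})_j$ in the unit ball of $\ind_F(P)\HH$. If $F,F'\in\mathcal F$ and $0\notin F+F'$, we may apply Proposition~\ref{pr:L2}, with $\Lambda=2$, to $\Psi(r)=\frac{\sin r}rv_{F,j}$ and $\Phi(r)=\frac{\sin r}rv_{F',l}$. Thus, for $r$ outside a single null set, all the corresponding measures $\mu_{r,v_{F,j}}\wedge\check\mu_{r,v_{F',l}}$ are absolutely continuous.

Fix such an $r$, and let $\Pi$ be the projection onto the singular subspace of $k_r$. Put
\[
m_F:=\sum_j2^{-j}\mu_{r,\Pi v_{F,j}}.
\]
Then $\mu_{r,\Pi v}\ll m_F$ for every $v\in\ind_F(P)\HH$. By the choice of $r$,
\begin{equation}\label{eq:perp}
m_F\perp\check m_{F'}\qquad\text{if }0\notin F+F' .
\end{equation}
Let $m$ be a finite measure with the same null sets as the spectral measure of $k_r$ on $\Pi\HH$. By \ref{S1}, $m$ and $\check m$ are equivalent.

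\medskip\noindent\underline{Step 1:} If $F_1,F_2\in\mathcal F$ are disjoint, then $m_{F_1}\perp m_{F_2}$.

\medskip
Cover $\R$ by intervals $F_j'\in\mathcal F$ which are shorter than the distance between $F_1$ and $F_2$. The subspaces $\ind_{F_j'}(P)\HH$ span $\HH$, so a set which is null for all $m_{F_j'}$ is null for $m$. By the symmetry of $m$, the same is true for a set which is null for all $\check m_{F_j'}$. Each $-F_j'$ is disjoint from $F_1$ or from $F_2$. Hence, by \eqref{eq:perp}, $m_{F_1}\wedge m_{F_2}$ is singular with respect to every $\check m_{F_j'}$, and therefore with respect to $m$. It is also absolutely continuous with respect to $m$, so it vanishes.

\medskip\noindent\underline{Step 2:} For all $s\in\R$, the operator $X:=\Delta_r^{\ii s}\Pi$ commutes with $U$.

\medskip
Let $F_1,F_2\in\mathcal F$ be disjoint and $v_i\in\ind_{F_i}(P)\HH$. By Step 1, $\Pi v_1$ and $\Pi v_2$ have mutually singular spectral measures for $k_r$, so $\ip{v_1,Xv_2}=0$. Thus $\ind_{F_1}(P)X\ind_{F_2}(P)=0$. Every compact subset of $(p,\infty)$ and every bounded subset of $(-\infty,p]$ lie in two disjoint members of $\mathcal F$. Taking limits, we see that $X$ commutes with $\ind_{(-\infty,p]}(P)$ for every $p\in\R$.

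\medskip\noindent\underline{Step 3:} $\Pi=0$.

\medskip
We have $\Pi=\ind_Z(k_r)$, where $Z$ is a symmetric Lebesgue null set carrying $m$. By \ref{S1} and \ref{S3}, $\Pi K_r\subseteq K_r$ is standard in $\Pi\HH$. Choose $\rho\in I$ with $\rho<r$. By \ref{S2}, $\Pi K_r$ is the closed real span of the vectors $\Delta_r^{\ii s}\Pi\xi$ with $s\in\R$ and $\xi\in K_\rho$. For $|t|\leq r-\rho$, Step 2 and \ref{A1} give
\[
U(t)\Delta_r^{\ii s}\Pi\xi=\Delta_r^{\ii s}\Pi\,U(t)\xi\in\Pi K_r .
\]
So $U(t)$ preserves $\Pi K_r$ for small $|t|$, and hence for all $t$. Now \ref{A3} implies $\Pi K_r=\{0\}$, that is, $\Pi=0$.
\end{proof}

\section{Estimates in the Boundary Layer}\label{sec:layer}

In this section we assume \ref{A1}--\ref{A3}.

\subsection{The Radius and its Velocity}

Let $R$ be the self-adjoint operator on $\h$ with $\ind_{(-\infty,r]}(R)=E_r$. It is real, and $a\leq R\leq b$.

\begin{lemma}\label{le:velocity}
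There is a bounded, real, self-adjoint operator $Y$ on $\h$ which commutes with $R$ and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $e^{\ii\kappa R}\Ph e^{-\ii\kappa R}=\Ph-\kappa Y$ for all $\kappa\in\R$.
\item For a Borel set $S\subseteq[a,b]$ we have $\ind_S(R)Y=0$ if and only if $S$ has Lebesgue measure zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $R(t)=e^{\ii t\Ph}Re^{-\ii t\Ph}$. By \eqref{eq:propagation}, $E_{r-|t|}\leq e^{\ii t\Ph}E_re^{-\ii t\Ph}\leq E_{r+|t|}$. Since
\[
R(t)-R=\int_\R\big(E_r-e^{\ii t\Ph}E_re^{-\ii t\Ph}\big)\dd r,\qquad\int_\R(E_{r+|t|}-E_r)\,\dd r=|t|,
\]
we get $\nn{R(t)-R}\leq|t|$. This Lipschitz bound implies that $R(t)$ is strongly $C^1$, see \cite[Section~6.2]{ABG}. Its derivative $Y=\ii[\Ph,R]$ at $t=0$ is bounded, real and self-adjoint.

Again by \eqref{eq:propagation}, $(1-E_{r+2|t|})R(t)E_r=0$. Hence $(1-E_{r'})YE_r=0$ for $r'>r$, and by right-continuity also for $r'=r$. So $Y$ commutes with $R$.

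Let $h$ be a bounded Borel function on $[a,b]$ and $\phi(r)=\int_a^rh$. We claim that
\begin{equation}\label{eq:chain}
e^{\ii t\Ph}\phi(R)e^{-\ii t\Ph}-\phi(R)=\int_0^te^{\ii s\Ph}h(R)Ye^{-\ii s\Ph}\,\dd s .
\end{equation}
For polynomials this is the product rule. The identity is stable under bounded pointwise convergence of $h$, so it holds in general. The choice $h(r)=-\ii\kappa e^{-\ii\kappa r}$ gives (a).

For (b) take $h=\ind_S$. If $S$ is a null set, then $\phi=0$, and differentiating \eqref{eq:chain} gives $\ind_S(R)Y=0$. Suppose now that $|S|>0$ and $\ind_S(R)Y=0$. Then $\phi(R)$ commutes with $\Ph$. For $0<c<|S|$ we have $\{\phi\leq c\}=[a,r]$ with some $r\in(a,b)$, so $E_r$ commutes with $\Ph$. Thus the nonzero subspace $\bigcap_{\rho>r}K_\rho$ is invariant under $U$, which contradicts \ref{A3}.
\end{proof}

\subsection{The Scaling Limit}\label{sec:scaling}

By Lemma~\ref{le:velocity}(b), the spectral measure of $R$ in any vector of $\overline{\ran Y}$ is absolutely continuous. Fix a real unit vector $\psi\in\overline{\ran Y}$ for which its density $\varrho$ is bounded. For $0<\eps\leq1$ define
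\[
v_\eps(r):=\eps^{-1/2}\ind_{(r-\eps,r]}(R)\psi .
\]
These vectors are real, so we may regard $v_\eps$ as an element of $L^2(\R;\h)$ or of $L^2(\R;\HH)$. In both spaces
\begin{equation}\label{eq:veps}
\nn{v_\eps}=1,\qquad\sup_r\nn{v_\eps(r)}^2\leq\nn{\varrho}_\infty .
\end{equation}
Moreover, $v_\eps(r)\in K_r$ for almost every $r\in I$.

\begin{lemma}\label{le:limit}
\begin{enumerate}[label=(\alph*)]
\item As $\eps\to0$, the measures $M_{v_\eps}$ converge vaguely on $I\times\R$ to
\[
M_0:=\frac{2\varrho(r)}{(1+e^{-\lambda})(\pi^2+\lambda^2)}\,\dd r\,\dd\lambda .
\]
\item For every $\eta>0$ there are $c>0$ and $\gamma\in C_c^\infty(\R)$ with $0\leq\gamma\leq1$ such that
\[
\Psi_\eps:=\gamma(\eps D)\ind_{[c/\eps,\infty)}(P)v_\eps\in L^2(\R;\HH)
\]
satisfies $\limsup_{\eps\to0}\nn{v_\eps-\Psi_\eps}\leq\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
\underline{Step 1:} Rescaling.

\medskip
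Let $(d_\eps u)(r)=\eps^{-1/2}u(r/\eps)$ and $Z_\eps:=e^{-\ii RD}d_\eps$. This is a unitary operator on $L^2(\R;\h)$. Call the variable on its domain $y$, and put $D_y=-\ii\partial_y$. Then $v_\eps=Z_\eps u_0$ with $u_0=\ind_{[0,1)}\otimes\psi$, and
\begin{equation}\label{eq:rescale}
\begin{aligned}
Z_\eps^*\,r\,Z_\eps&=R+\eps y,&\qquad Z_\eps^*\bE Z_\eps&=\ind_{\{y\geq0\}},\\
Z_\eps^*\,\eps D\,Z_\eps&=D_y,&Z_\eps^*\,\eps\Ph\,Z_\eps&=\eps\Ph-D_yY .
\end{aligned}
\end{equation}
The last identity is Lemma~\ref{le:velocity}(a) in the Fourier representation of $D$.

For fixed $\kappa$, $\eps\Ph-\kappa Y$ converges to $-\kappa Y$ in the strong resolvent sense. By dominated convergence, $\eps\Ph-D_yY\to-D_yY$ in the same sense. The subspace $\kk:=L^2(\R;\overline{\ran Y})$ reduces $D_yY$. On it $D_yY$ has no eigenvalues, since $D_y$ has none and $Y$ is injective there. Hence
\begin{equation}\label{eq:Flimit}
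Z_\eps^*F(\eps\Ph)Z_\eps u\to F(-D_yY)u,\qquad u\in\kk,
\end{equation}
for every bounded function $F$ with finitely many discontinuities.

\medskip\noindent\underline{Step 2:} Proof of (a).

\medskip
By Lemma~\ref{le:theta}(b), for every $c>0$,
\[
\nn{(\Theta-\sgn\Ph)Z_\eps u}\leq2\nn{\ind_{[-c,c]}(\eps\Ph)Z_\eps u}+\Big(1-\tanh\frac{\beta c}{2\eps}\Big)\nn{u}.
\]
Let $u\in\kk$. Sending $\eps\to0$ and then $c\to0$, we see from \eqref{eq:Flimit} that the left-hand side tends to zero. Using \eqref{eq:Flimit} with $F=\sgn$, we find
\[
Z_\eps^*\bB Z_\eps u\to-\sgn(Y)\,Gu,\qquad G:=\ind_{\{y\geq0\}}\sgn(D_y)\ind_{\{y\geq0\}} .
\]
The limit operator preserves $\kk$, and all these operators are self-adjoint contractions. So the convergence extends to polynomials, and then to continuous functions, of these operators.

Let $g\in C_c(I)$ and $h\in C([-1,1])$. By \eqref{eq:rescale}, $Z_\eps^*g(r)Z_\eps\to g(R)$ strongly. Together with Lemma~\ref{le:theta}(a) this gives
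\begin{align*}
\int g(r)\,h(\tanh\tfrac\lambda2)\,\frac{1+e^{-\lambda}}2\,\dd M_{v_\eps}&=\ip{v_\eps,g(r)h(\bB)v_\eps}_{L^2(\R;\h)}\\
&\to\ip{u_0,g(R)h(-\sgn(Y)G)u_0}.
\end{align*}
Split $\psi$ according to the sign of $Y$ and use Lemma~\ref{le:mellin}. The limit equals
\[
\int g(r)\varrho(r)\,\dd r\int h(\tanh\tfrac\lambda2)\frac{\dd\lambda}{\pi^2+\lambda^2},
\]
which proves (a).

\medskip\noindent\underline{Step 3:} Proof of (b).

\medskip
By \eqref{eq:rescale}, the norm of $(1-\gamma(\eps D))v_\eps$ in $L^2(\R;\HH)$ is at most $\sqrt2\,\nn{(1-\gamma(D_y))u_0}$. This is independent of $\eps$, and it is small if $\gamma=1$ on a large interval. Next, since $\iota^*\iota=1+\Theta$,
\begin{align*}
\nn{\ind_{(-\infty,c/\eps)}(P)v_\eps}^2_{L^2(\R;\HH)}&=\ip{v_\eps,(1+\Theta)\ind_{(-\infty,c/\eps)}(\Ph)v_\eps}\\
&\leq2\nn{\ind_{[-c,c]}(\eps\Ph)v_\eps}^2+1-\tanh\frac{\beta c}{2\eps}.
\end{align*}
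By \eqref{eq:Flimit}, the right-hand side tends to $2\nn{\ind_{[-c,c]}(D_yY)u_0}^2$, which is small if $c$ is small.
\end{proof}

\subsection{Uniform Integrability}

\begin{lemma}\label{le:ui}
For every $\eta>0$ there is a constant $C_\eta$ such that, for all Borel sets $X\subseteq I\times\R$,
\[
\limsup_{\eps\to0}\int_Xe^{-|\lambda|}\,\dd M_{v_\eps}\leq C_\eta|X|^{1/2}+4\eta .
\]
\end{lemma}
\begin{proof}
Take $c$, $\gamma$ and $\Psi_\eps$ from Lemma~\ref{le:limit}(b), and let $\gamma$ be supported in $[-\Lambda_0/2,\Lambda_0/2]$. We apply Proposition~\ref{pr:L2} with
\[
\Psi=\Phi=\Psi_\eps,\qquad F=F'=[c/\eps,\infty),\qquad p_0=2c/\eps,\qquad\Lambda=\Lambda_0/\eps .
\]
By \eqref{eq:q}, $q\geq q_0(2c/\Lambda_0)\tanh(\beta c)$ for all $\eps\leq1$. The operator $\gamma(\eps D)$ is convolution with a kernel whose $L^1$ norm does not depend on $\eps$. So \eqref{eq:veps} shows that $\sup_r\nn{\Psi_\eps(r)}$ is bounded uniformly in $\eps$, and that $\nn{\Psi_\eps}\leq1$. By the Cauchy--Schwarz inequality we obtain
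\[
(M_{\Psi_\eps}\wedge\check M_{\Psi_\eps})(X)\leq C_\eta|X|^{1/2}
\]
with $C_\eta$ independent of $\eps$.

Since $v_\eps(r)\in K_r$, \ref{S1} gives $e^{-|\lambda|}M_{v_\eps}\leq M_{v_\eps}\wedge\check M_{v_\eps}$. The total variation of $M_{v_\eps}-M_{\Psi_\eps}$ is at most $2\nn{v_\eps-\Psi_\eps}$, and the same holds for the reflected measures. Hence
\[
\int_Xe^{-|\lambda|}\,\dd M_{v_\eps}\leq C_\eta|X|^{1/2}+4\nn{v_\eps-\Psi_\eps}.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proofs}

\subsection{The Abstract Theorem}\label{sec:abstractproof}

\begin{proof}[Proof of Theorem~\ref{th:abstract}]
Let $(u_j)$ be an orthonormal basis of $\HH$. By Proposition~\ref{pr:ac}, the measure $\sum_j2^{-j}\dd r\,\mu_{r,u_j}(\dd\lambda)$ on $I\times\R$ has a Borel density $w$. For almost every $r$, the spectral measure of $k_r$ is equivalent to $w(r,\lambda)\dd\lambda$. By Fubini's theorem it remains to show that $w>0$ almost everywhere.

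Suppose that this fails. Then $w$ vanishes on a compact set $X\subseteq I\times\R$ with $|X|>0$, and $M_\Psi(X)=0$ for every $\Psi$. Let $S$ be the Borel set of those $r$ for which the section of $X$ at $r$ has positive measure. Then $|S|>0$, so the real operator $\ind_S(R)Y$ is nonzero by Lemma~\ref{le:velocity}(b). Take a nonzero real vector in its range. Multiply it by a spectral projection of $R$ to remove the set on which its spectral density is large, and normalize. This produces a vector $\psi$ as in Section~\ref{sec:scaling} whose density $\varrho$ vanishes outside $S$. For this vector
\[
\alpha:=\int_Xe^{-|\lambda|}\,\dd M_0>0 .
\]
Let $\mathcal U\subseteq I\times\R$ be an open set containing $X$. Lemma~\ref{le:limit}(a), the identity $M_{v_\eps}(X)=0$ and Lemma~\ref{le:ui} give
\[
\alpha\leq\liminf_{\eps\to0}\int_{\mathcal U}e^{-|\lambda|}\,\dd M_{v_\eps}=\liminf_{\eps\to0}\int_{\mathcal U\setminus X}e^{-|\lambda|}\,\dd M_{v_\eps}\leq C_\eta|\mathcal U\setminus X|^{1/2}+4\eta .
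\]
Choosing first $\eta$ and then $|\mathcal U\setminus X|$ small, we reach a contradiction.
\end{proof}

\subsection{Verification of the Hypotheses}

We return to the setting of Section~\ref{sec:setting}. Let $K(O)$ be the closure of $\{A\Omega:A=A^*\in\A(O)\}$. If $\Omega$ is cyclic and separating for $\A(O)$, this is a standard subspace with the same modular operator as $(\A(O),\Omega)$. The projection onto $\Omega^\perp$ preserves $K(O)$. So by \ref{S3} the subspaces $K_r:=K(O_r)\cap\Omega^\perp$ are standard in $\Omega^\perp$, and their modular Hamiltonians are the restrictions of the $k_r$.

\begin{lemma}\label{le:verify}
The family $(K_r)$ satisfies \ref{A1}--\ref{A3} on the Hilbert space $\Omega^\perp$.
\end{lemma}
\begin{proof}
\ref{A1} follows from \eqref{eq:geometry}. \ref{A2} is clear in case (V), and in case (T) it holds with $N=K(\R^{1+d})\cap\Omega^\perp$. To prove \ref{A3}, let $\xi\in\bigcap_tU(t)K_r$, and let $\widetilde O$ be a double cone spacelike to $O_r$.

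\textit{Case \textup{(V)}.} For $\eta\in K(\widetilde O)$ the function $t\mapsto\ip{\eta,U(t)\xi}$ is real by locality. It has a bounded holomorphic extension to the upper half-plane, so it is constant by Schwarz reflection and Liouville's theorem. By \ref{N3}, $U(t)\xi=\xi$ for all $t$. Thus $\xi\in\C\Omega\cap\Omega^\perp=\{0\}$.

\textit{Case \textup{(T)}.} Let $C\in\MM'$ and $A\in\A(\widetilde O+te_0)$ be self-adjoint. Then $CA$ is self-adjoint and commutes with $\A(O_r+te_0)$. Since $\xi\in K(O_r+te_0)$, the number $\ip{\xi,CA\Omega}$ is real. By \ref{N3} and \ref{S2}, the closed real span of the subspaces $U(t)K(\widetilde O)$ is $K(\R^{1+d})$. Hence $\ip{\xi,CA\Omega}$ is real for all self-adjoint $C\in\MM'$ and $A\in\MM$.

The real span of these products is the self-adjoint part of the $*$-algebra generated by $\MM$ and $\MM'$. As $\MM$ is a factor, this algebra is weakly dense in the algebra of all bounded operators. So $\ip{\xi,B\Omega}$ is real for every bounded self-adjoint $B$. For $B=\ii(\ip{\Omega,\cdot}\xi-\ip{\xi,\cdot}\Omega)$ this number is $\ii\nn{\xi}^2$. Hence $\xi=0$.
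\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (a) follows from Theorem~\ref{th:abstract} and Lemma~\ref{le:verify}.

For (b), let $V(\vartheta)$ and $V'(x)$ represent the rotations and the translations of the plane in \ref{E}. For integers $m\geq1$ let
\[
\Pi_m:=\frac1\pi\int_0^{2\pi}\cos(m\vartheta)V(\vartheta)\,\dd\vartheta
\]
be the projection onto angular momentum $\pm m$. These projections are mutually orthogonal, annihilate $\Omega$, commute with $U$, and preserve $K_r$ and $N$. If $\Pi_m\neq0$, then by \ref{S3} the family $(\Pi_mK_r)$ satisfies \ref{A1}--\ref{A3} on $\Pi_m\HH$. So for almost every $r$, the operator $k_r$ has Lebesgue spectrum on each nonzero $\Pi_m\HH$. By (a) and the spectral multiplicity theorem, it suffices to show that infinitely many $\Pi_m$ are nonzero.

Otherwise $V$ is norm continuous. For $0<\vartheta<2\pi$, every translation $V'(y)$ can be written as $V(\vartheta)V'(x)V(-\vartheta)V'(-x)$ with a suitable $x$. Hence $\nn{V'(y)-1}\leq2\nn{V(\vartheta)-1}$, and letting $\vartheta\to0$ gives $V'(y)=1$. Then $\A(O_r)=\A(O_r+y)$ for all $y$ in the plane. As $O_r$ is bounded, locality shows that $\A(O_r)$ is abelian. This means $\Delta_r=1$ for every $r$, in contradiction to (a).
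\end{proof}

\appendix
\section{The Hilbert Transform on a Half-Line}

We record the classical diagonalization used in the proof of Lemma~\ref{le:limit}.

\begin{lemma}\label{le:mellin}
Let $G$ be the compression of $\sgn(-\ii\partial_y)$ to $L^2(0,\infty)$, and let $u=\ind_{[0,1)}$. For $h\in C([-1,1])$ and either sign,
\[
\ip{u,h(\pm G)u}=\int_\R h(\tanh\tfrac\lambda2)\,\frac{\dd\lambda}{\pi^2+\lambda^2}.
\]
\end{lemma}
\begin{proof}
The kernel of $G$ is $\frac\ii\pi\,\mathrm{p.v.}\,(y-y')^{-1}$. It is homogeneous of degree $-1$, so $G$ is diagonalized by the unitary Mellin transform
\[
u\mapsto(2\pi)^{-1/2}\int_0^\infty y^{-1/2-\ii s}u(y)\,\dd y .
\]
The multiplier is
\[
\frac\ii\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{y^{-1/2+\ii s}}{1-y}\,\dd y=\ii\cot\big(\tfrac\pi2+\ii\pi s\big)=\tanh(\pi s).
\]
The transform of $\ind_{[0,1)}$ is $(2\pi)^{-1/2}(\frac12-\ii s)^{-1}$. Substituting $\lambda=2\pi s$ gives the claim for $G$. The claim for $-G$ follows because the density is even.
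\end{proof}

\end{document}
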